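# Exact Extreme-Height Statistics for Noisy Relaxation on Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the largest height fluctuation for Edwards–Wilkinson relaxation on a ring of $N$ sites with, on average, $p$ random links per site. The white noise, normalized to variance two, need not be Gaussian. If it has exponential moments slightly beyond the range $[0,\theta]$, where $\theta=\sqrt{8p}$, we prove that $\theta\Delta_{\max}-\ln N-(\frac12+\beta)\ln\ln N$ converges on typical networks to a shifted Fisher–Tippett–Gumbel variable. The coefficient $\beta$ is an explicit multiple of the third cumulant of the noise, and we identify the shift. Gaussian noise therefore produces extremes of order $\ln N$, not $\sqrt{\ln N}$. For noise with exponential tails, the leading term has a sharp transition as a function of $p$.

---

A large system of noisy units stays synchronized only if none of its members strays far from the rest. Small-world (SW) networks [1] offer an economical way to achieve this, since an arbitrarily low density of random links keeps the typical deviation from the mean finite [2]. Overloads, however, are set by the largest deviation, and predicting them requires its size and distribution on a given network.

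For Edwards–Wilkinson (EW) relaxation on a bare ring, the largest deviation grows as $\sqrt N$ and has the Airy distribution [3]. Guclu and Korniss [4] argued that random links break the system into independent blocks, so that the extremes grow as a power of $\ln N$ and follow the Fisher–Tippett–Gumbel (FTG) law. Later simulations and independent-site approximations support this picture [5]. Rigorous FTG limits are known for Gaussian noise on lattices of dimension $d\ge3$ [6] and on random regular graphs [7]. There almost all sites are equivalent, and the maximum is of order $\sqrt{\ln N}$.

A SW network with independently placed links is different, because it contains long stretches with no random link. These stretches shape the low end of its spectrum [8]. Similar chains control the cover time of subdivided random graphs [9]. Through the relation between cover times and Gaussian fields [10], that result corresponds to the analog of our leading term in a different ensemble, without corrections or a limit law.

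In this Letter we prove the FTG law for the "soft" SW network of Ref. [4] and find its centering up to a vanishing error. The result holds for individual network realizations and for non-Gaussian noise.

Recall first the case of $N$ independent variables with tail $\exp(-cu^{\delta})$. Their maximum is close to $(c^{-1}\ln N)^{1/\delta}$. After rescaling, its cumulative distribution tends to the FTG form $\exp(-e^{-\zeta})$, whose mean is Euler's constant $\gamma$. The block argument transfers this statement to the network but leaves $c$ and $\delta$ undetermined.

We now define the model. On a ring of $N$ sites, each pair of sites is independently joined by a *shortcut* with probability $p/N$, where $p>0$ is fixed. All links have unit strength, and $\Gamma$ is the network Laplacian. The heights obey $\partial_t h=-\Gamma h+\eta$. Here $\eta_x=dZ_x/dt$, and the $Z_x$ are independent copies of a Lévy process with $\langle e^{sZ_x(t)}\rangle=e^{t\psi(s)}$. We subtract the drift and choose the unit of height so that

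$$\psi(s)=s^2+\varphi(s),\qquad \varphi(s)=\kappa s^3/6+O(s^4).$$

Gaussian noise has $\varphi=0$. In the steady state, the relative heights $\Delta_x=h_x-\bar h$ have the joint law of

$$\Delta_x=\sum_z\int_0^\infty q_t(x,z)\,dZ_z(t),\qquad q_t(x,z)=(e^{-t\Gamma})_{xz}-\frac1N .\tag{1}$$

We write $P$ and $\langle\cdot\rangle$ for the noise on a fixed network, and $\mathbb P$ and $\mathbb E$ for the network. A limit holds *for typical networks* if it holds in $\mathbb P$-probability. Set

$$\Delta_{\max}=\max_x\Delta_x,\qquad L=\ln N,\qquad \theta=\sqrt{8p},\qquad \ell_*=\frac{L}{2p}.$$

These scales have a simple origin. A shortcut-free stretch of length $\ell$ has probability about $e^{-p\ell}$, and a Brownian bridge across it reaches height $u$ with probability $e^{-2u^2/\ell}$. The product is at most $e^{-\theta u}$. For $u=L/\theta$ the optimal length is $\ell_*$, half that of the longest stretch.

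The exact result involves three constants. The first describes the surroundings of a stretch. Take a half-line $\{0,1,\dots\}$ and give each site a Poisson($p$) number of shortcuts, each leading to the origin of a new copy of $\mathbb Z$. Repeat this on all new sites. If $r$ is the resistance from $0$ to infinity in the resulting tree, define

$$A=\mathbb E\,[\,e^{pr};\ 0\text{ has a shortcut}\,].$$

The second describes the shape of a peak. Let $g_t(z)=e^{-2t}I_z(2t)$ be the heat kernel on $\mathbb Z$, and let the process $(W_j)_{j\in\mathbb Z}$ have characteristic function

$$\chi(\xi)=\exp\int_0^\infty\! dt\sum_z\Big\{\psi\Big(\theta g_t(z)+i\sum_j\xi_j[g_t(z-j)-g_t(z)]\Big)-\psi(\theta g_t(z))\Big\}.\tag{2}$$

Define $H=\mathrm{Prob}(W_j<0\text{ for all }j\ne0)$.

The third collects the remaining non-Gaussian effects. Let $\tilde g_t(y)=2\sum_{m\ge1}e^{-\pi^2m^2t}\sin(m\pi/2)\sin(m\pi y)$, and define

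$$\beta=\frac{\kappa\theta^3}{12\sqrt3\,\pi},\qquad B=\int_0^\infty\! dt\Big[\sum_z\varphi(\theta g_t(z))+\frac{\kappa\theta^3}{6}\int_0^1\tilde g_t(y)^3dy-\frac{\beta}{2t}\Big].$$

The proof will show that $W$ exists, that $A$ and $B$ are finite, and that $H>0$.

**Theorem 1.** *Suppose that $\psi$ is finite on an open interval containing $[0,\theta]$, and put*

$$a_N=\ln N+\Big(\frac12+\beta\Big)\ln\frac{\ln N}{2p}+\ln\frac{\sqrt\pi\,e^pA^2H}{4p^{3/2}}+B.\tag{3}$$

*For typical networks,*

$$P(\theta\Delta_{\max}-a_N\le\zeta)\to e^{-e^{-\zeta}},\tag{4}$$

*and all moments converge. In particular, $\langle\Delta_{\max}\rangle=(a_N+\gamma)/\theta+o(1)$. If the interval also contains $-\theta$, then $\bar h-h_{\min}$ obeys the same law with $\psi(-s)$ in place of $\psi(s)$, and the two extremes are asymptotically independent.*

The threshold $\theta$ in the hypothesis cannot be lowered.

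**Theorem 2.** *Suppose that $\psi$ is finite near $0$, and that jumps of $Z_x$ larger than $y$ occur at rate $e^{-\lambda y+o(y)}$ as $y\to\infty$, with $0<\lambda<\infty$. Then $\Delta_{\max}/\ln N\to1/\min(\lambda,\theta)$ in probability.*

We prove Theorem 1 in eight steps. Below, $c$ and $C$ are positive constants independent of $N$, and $\mathbf e_x$ is the unit vector at $x$.

**(i)** We begin with bounds valid at all sites. A connected graph with shortcuts added as above has, with probability tending to one, edge expansion at least $c/L$ and diameter at most $CL$ [11]. With probability tending to one, our network also has all degrees at most $L$. Cheeger's inequality then puts the nonzero eigenvalues of $\Gamma$ above $L^{-4}$. Let $\Omega$ be the event that all these properties hold. All estimates at fixed network are made on $\Omega$.

The covariance of $\Delta$ is $G=\int_0^\infty q_t\,dt$, the pseudoinverse of $\Gamma$. By convexity, $G_{xx}$ is at most the largest effective resistance between two sites, so $G_{xx}\le CL$. Equation (1) gives

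$$\ln\langle e^{v\cdot\Delta}\rangle=\tfrac12\,v\cdot Gv+K(v),\qquad K(v)=\int_0^\infty\! dt\sum_z\varphi\big((q_tv)_z\big).\tag{5}$$

We use (5) only for complex $v$ of bounded $\ell^1$ norm such that $\mathrm{Re}\,(q_tv)_z$ stays in a compact part of the interval in Theorem 1. Since $e^{-t\Gamma}$ is doubly stochastic, this includes $v=\theta(\mathbf e_x+\mathbf e_y)$ for $x\neq y$.

A real function $f$ of zero mean takes both signs or vanishes identically. Summing the increments of the squares of its positive and negative parts along the ring gives $\|f\|_\infty^2\le2\|f\|_2(f\cdot\Gamma f)^{1/2}$. Take $f=q_tf_0$ with $\|f_0\|_2=1$, so that $\|f\|_2\le1$ and $f\cdot\Gamma f\le1/t$. This yields $q_{2t}(x,x)=\sum_zq_t(x,z)^2\le2t^{-1/2}$. As $q_t$ is positive semidefinite,

$$\max_z|q_t(x,z)|+\sum_zq_t(x,z)^2\le C(1+t)^{-1/2}.\tag{6}$$

Split $\int dt\sum_z|q_t(x,z)|^3$ at $t=L^2$. The two parts are at most $C\ln L$ and $CG_{xx}/L$, so

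$$|K(v)|\le C\ln L.\tag{7}$$

On the relevant complex domain we also have $|\varphi(s)-\varphi(s')|\le C|s-s'|(|s|^2+|s'|^2)$. For two kernels $f_t(z)$ and $f'_t(z)$ obeying (6), the Cauchy–Schwarz inequality therefore gives

$$\int_T^\infty\! dt\sum_z|\varphi(f)-\varphi(f')|\le\frac{C\|f-f'\|}{(1+T)^{1/4}},\qquad \|f\|^2\equiv\int_0^\infty\! dt\sum_z|f_t(z)|^2.\tag{8}$$

**(ii)** A *gap* is a ring interval $I=[a,b]$ whose end sites have shortcuts and whose interior sites have none. On $\Omega$ every gap has length $\ell=b-a\le CL$. Uniformly in this range,

$$\mathbb P(I\text{ is a gap})=(1+o(1))(1-e^{-p})^2e^{-p(\ell-1)}.\tag{9}$$

Write the sites of a gap as $x=a+\ell/2+n$. Let $G^D$ be the Green function with all ends of gaps pinned. It equals $(\ell/2+n)(\ell/2-n')/\ell$ for $n\le n'$ in one gap and vanishes between different gaps. With $\mu_x=(\frac12-\frac n\ell)\mathbf e_a+(\frac12+\frac n\ell)\mathbf e_b$, one has $\Gamma G^D\mathbf e_x=\mathbf e_x-\mu_x$. Using $G\Gamma f=f-\bar f$ in each argument, we obtain

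$$G_{xy}=G^D_{xy}+\mu_x\cdot G\mu_y+O(L^2/N).\tag{10}$$

The rest of the network will enter through

$$Y=\max(G_{aa},G_{bb}),\qquad \rho=G_{aa}+2G_{ab}+G_{bb}\le4Y.$$

Call a gap *good* if $|\ell-\ell_*|\le L^{3/5}$ and $Y\le L^{1/4}$. The *core* of a good gap consists of its sites with $|n|\le L^{2/3}$. For $x$ and $y$ in one core, Eq. (10) gives, uniformly,

$$G_{xx}=\frac\ell4-\frac{n^2}{\ell}+\frac\rho4+o(1),\qquad G_{xx}-G_{xy}=\big(\tfrac12+o(1)\big)|x-y|.\tag{11}$$

**(iii)** Next we control $Y$ and $\rho$. Condition on $I$ being a gap and explore outward from its ends, revealing shortcuts one site at a time. During the first $L^{O(1)}$ steps, each shortcut count is Poisson up to a total-variation error $L^{O(1)}/N$. The probability that a new endpoint falls within ring distance $L^{O(1)}$ of an earlier site is of the same order. Hence, except with probability $L^C/N$, the exploration agrees with that of two independent copies of the tree defining $A$, each conditioned to have a shortcut at its root.

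Suppose that a flow of energy $\mathcal E$ carries a charge distribution $v$ to a distribution $m$. Thomson's principle [12] gives $(v-m)\cdot G(v-m)\le\mathcal E$. Since $\|G\|\le L^4$,

$$(v\cdot Gv)^{1/2}\le\mathcal E^{1/2}+L^2\|m\|_2.\tag{12}$$

We apply this to the following *branching flow*. A unit current runs along a line, away from the root, to the next site with a shortcut. There it splits into three equal parts. One continues along the line, and two cross the shortcut and leave in opposite directions. Each part then repeats the procedure. The runs have independent lengths $X$ with $\mathbb P(X>j)=e^{-pj}$, so the energy is at most

$$U=\sum_{i\ge0}9^{-i}\sum_{j=1}^{3^i}(X_{ij}+1).$$

Multiplying moment generating functions shows that $\mathbb E\,e^{sU}<\infty$ for $s<p$. Stopping after $\lceil10\ln L\rceil$ generations leaves $\|m\|_2\le CL^{-5}$. It uses only $L^{O(1)}$ sites, except with probability $o(1/N)$.

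At $a$ or $b$ the current can split immediately, at an energy cost of at most $1+(U_1+U_2+U_3)/9$ with independent $U_j$. This has an exponential moment of order $8p$. It follows that $A<\infty$. By (12) and $G_{xx}\le CL$, it also follows that

$$\mathbb P(\Omega,\ Y>y\mid I\text{ is a gap})\le Ce^{-8py}+L^C/N.\tag{13}$$

Let $r_a^{(k)}$ and $r_b^{(k)}$ be the resistances from the two roots to depth $k$. We claim that, for every $\epsilon>0$ and uniformly for $|\ell-\ell_*|\le L^{3/5}$,

$$\lim_{k\to\infty}\limsup_{N\to\infty}\mathbb P\big(\Omega,\ |\rho-r_a^{(k)}-r_b^{(k)}|>\epsilon\ \big|\ I\text{ is a gap}\big)=0.\tag{14}$$

For the lower bound, put $v=\mathbf e_a+\mathbf e_b$ in the inequality $v\cdot Gv\ge2v\cdot(f-\bar f)-f\cdot\Gamma f$. Let $f$ be the unit-current voltage in each tree grounded at depth $k$, extended linearly across the gap and by zero elsewhere. The gap contributes energy at most $k^2/\ell$, and $\bar f=o(1)$. Thus $\rho\ge r_a^{(k)}+r_b^{(k)}-o(1)$.

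For the upper bound, the unit current to infinity in a tree has finite energy $r=\lim_k r^{(k)}$. The sum of the squared currents entering depth $k$ therefore tends to zero. Fix $\epsilon'>0$. With probability tending to one as $k\to\infty$, the tree cut at depth $k$ thus supports a unit flow with energy at most $r^{(k)}+\epsilon'$ whose squared exit currents sum to at most $\epsilon'$. Choose such a flow as a function of the cut tree, and continue each exit current by a branching flow. This adds expected energy at most $\epsilon'\,\mathbb EU$. Equation (12) and Markov's inequality give (14) as $\epsilon'\to0$.

**(iv)** We now show that only the cores matter. From here on, all estimates are uniform over levels

$$u=(L+\tau)/\theta,\qquad|\tau|\le2\ln^2L.$$

Equations (5) and (7) imply

$$P(\Delta_x>u)\le L^C\exp(-su+s^2G_{xx}/2).\tag{15}$$

By (13), the expected number of gaps with $Y>L/(8p)$ on $\Omega$ is at most $L^C$. At their sites, (15) with a small fixed $s$ gives $P(\Delta_x>u)\le N^{-c}$.

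In the other gaps, use $G_{xx}\le\ell/4-n^2/\ell+Y+1$ and choose $s=\theta-L^{-1/2}\,\mathrm{sgn}(\ell-\ell_*)$. Since $\theta^2=8p$ and $L/\theta=\theta\ell_*/4$, Eq. (15) becomes

$$Ne^{-p\ell}P(\Delta_x>u)\le L^C\exp\Big[-\tau-\frac{\theta|\ell-\ell_*|}{4\sqrt L}-\frac{3pn^2}{\ell}+5pY\Big].$$

By (13), the conditional average of $e^{5pY}$ over the event $\Omega\cap\{y\le Y\le L/(8p)\}$ is at most $L^Ce^{-3py}$. A site outside the cores has $|\ell-\ell_*|>L^{3/5}$, or $Y>L^{1/4}$, or $|n|>L^{2/3}$. Each alternative supplies a factor $\exp(-cL^{1/10})$, and there are $O(L^2)$ pairs $(\ell,n)$. By (9) and Markov's inequality, typical networks satisfy

$$\sum_{x\notin\text{cores}}P(\Delta_x>u)\le\exp(-L^{1/20}).\tag{16}$$

**(v)** At a core site, the non-Gaussian term is

$$K(\theta\mathbf e_x)=\beta\ln\ell_*+B+o(1).\tag{17}$$

To prove this, let $g_t^D(x,z)$ be the heat kernel killed at $a$ and $b$. Since $0\le g^D_t\le e^{-t\Gamma}$ entrywise, expanding the square gives

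$$\|q(x,\cdot)-g^D(x,\cdot)\|^2\le\tfrac12(G_{xx}-G^D_{xx})+O(L^2/N)\le CL^{1/4}.$$

By (8), replacing $q$ with $g^D$ for $t>L^{3/2}$ changes $K$ by $O(L^{-1/4})$. For $t\le L^{3/2}$, a walk from $x$ leaves the gap with probability at most $e^{-c\sqrt L}$. The kernels then differ pointwise by $O(e^{-c\sqrt L})$, so the replacement is harmless there too.

For $t\le\epsilon\ell^2$, the exit probability is at most $Ct/\ell^2$. Replacing $g^D$ with the free kernel on this range costs at most $C\int_0^{\epsilon\ell^2}(1+t)^{-1}t\ell^{-2}dt\le C\epsilon$. The local central limit theorem gives $\sum_zg_t(z)^3=(4\sqrt3\pi t)^{-1}+O(t^{-2})$, and hence

$$\sum_z\varphi(\theta g_t(z))=\frac\beta{2t}+O(t^{-3/2}).$$

For $t>\epsilon\ell^2$, rescale time by $\ell^2$ and space by $\ell$. The sine expansion shows that $\ell g^D$ converges to $\tilde g$, with a bound decaying exponentially in rescaled time. This range contributes $(\kappa\theta^3/6)\int_\epsilon^\infty dt\int_0^1\tilde g_t^3\,dy+o(1)$.

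Finally, by the method of images, $\int_0^1\tilde g_t^3\,dy$ differs from $(4\sqrt3\pi t)^{-1}$ by an exponentially small amount as $t\to0$. The integral $B$ therefore converges. Adding the two ranges and letting $\epsilon\to0$ gives (17).

**(vi)** We can now compute the probability $\pi_I(u)$ that the core of a good gap exceeds $u$. The method is exponential tilting followed by a local limit theorem [13].

Fix a core site $x$ and put $s=u/G_{xx}=\theta+O(L^{-2/5})$. Let $\langle\cdot\rangle_s$ denote the normalized average with weight $e^{s\Delta_x}$. By (7) and Cauchy's estimates, the first two derivatives of $s\mapsto K(s\mathbf e_x)$ are $O(\ln L)$, also at bounded imaginary part. Hence $K(s\mathbf e_x)=K(\theta\mathbf e_x)+o(1)$, and for bounded real $\omega$,

$$\langle e^{i\omega(\Delta_x-u)}\rangle_s=\exp\big[-\tfrac12G_{xx}\omega^2+i\omega K'+O(\omega^2\ln L)\big],\tag{18}$$

where $K'=O(\ln L)$ is real.

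Let $d=\sum_j\xi_j(\mathbf e_{x+j}-\mathbf e_x)$ be a fixed finite combination. Inserting $e^{id\cdot\Delta}$ in the average multiplies (18) by

$$\exp\big[i\,v\cdot Gd-\tfrac12\,d\cdot Gd+K(v+id)-K(v)\big],\qquad v=(s+i\omega)\mathbf e_x.$$

This factor is bounded, by (11), (8), and $\|qd\|^2=\frac12d\cdot Gd$. It tends to $\chi(\xi)$ as $N\to\infty$ and $\omega\to0$. Indeed, the quadratic terms converge by (11) and the identity $\int_0^\infty[g_t(0)-g_t(j)]dt=|j|/2$. In the $K$ terms, the kernels converge uniformly to the free ones for bounded $t$, and (8) controls large $t$. Since $\chi$ is continuous at zero, this also shows that $W$ exists.

Fourier inversion and dominated convergence now give

$$\sqrt{2\pi G_{xx}}\ \langle F(\Delta_x-u)\,e^{id\cdot\Delta}\rangle_s\to\chi(\xi)\int F(y)\,dy$$

for continuous integrable $F$ with compactly supported Fourier transform. Approximation from above and below extends this to $F(y)=e^{-sy}\mathbf 1_{y>0}$ [13]. Undoing the tilt yields

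$$P(\Delta_x>u)=\frac{1+o(1)}{\theta\sqrt{2\pi G_{xx}}}\exp\Big[-\frac{u^2}{2G_{xx}}+K(\theta\mathbf e_x)\Big].\tag{19}$$

It also shows that, given $\Delta_x>u$, the increments $\Delta_{x+j}-\Delta_x$ converge to $W_j$ in finite-dimensional distributions.

To control large $j$, take $v=(\mathbf e_x+\mathbf e_{x+j})/2$ with both sites in the core. Equation (11) gives $v\cdot Gv=G_{xx}-(\frac14+o(1))|j|$, and (8) gives $|K(sv)-K(s\mathbf e_x)|\le C\sqrt{|j|}$. Under the weight $e^{sv\cdot\Delta}$, the characteristic function of $v\cdot\Delta$ has modulus at most $e^{-cL\omega^2}$ for bounded $\omega$, as in (18). Therefore $P(v\cdot\Delta>u)\le CL^{-1/2}e^{-su}\langle e^{sv\cdot\Delta}\rangle$. Comparison with (19) gives

$$P(\Delta_{x+j}>u\mid\Delta_x>u)\le Ce^{-p|j|/2}.\tag{20}$$

For $j\ne0$, the variable $W_j$ is infinitely divisible with a Gaussian part or an infinite Lévy measure, so it has no atoms [14]. By (20), given $\Delta_x>u$, the probability that $x$ is the leftmost maximizer in its core thus tends to $H$, uniformly for $|n|\le L^{2/3}/2$.

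Expanding with (11), we find throughout the core

$$\frac{u^2}{2G_{xx}}=\frac{p\ell_*^2}{\ell}+\tau+\frac{4pn^2}{\ell}-p\rho+o(1).$$

Sites with $|n|>L^{2/3}/2$ are consequently negligible, and $\pi_I=(H+o(1))\sum_xP(\Delta_x>u)$. The second-moment inequality and (20) give $\pi_I\ge c\sum_xP(\Delta_x>u)$, so $H>0$. Performing the Gaussian sum over $n$ and inserting (17), we arrive at

$$\pi_I(u)=(1+o(1))\,\frac H{4p}\,\ell_*^{\beta}\,e^{B-\tau}\,w_I\,e^{p\rho},\qquad w_I=e^{-p\ell_*^2/\ell}.\tag{21}$$

**(vii)** The sum of (21) over gaps is self-averaging. In this step, sums run over gaps with $|\ell-\ell_*|\le L^{3/5}$. Since $p\ell+p\ell_*^2/\ell=L+p(\ell-\ell_*)^2/\ell$, Eq. (9) gives

$$M_N\equiv\mathbb E\sum_Iw_I=(1+o(1))(1-e^{-p})^2e^p\sqrt{\pi\ell_*/p}.$$

Fix $k$ and a cutoff $R$, and put $F_I=\min\{R,\exp[p(r_a^{(k)}+r_b^{(k)})]\}$. Set $F_I=0$ if the two neighborhoods are not disjoint trees. The variance of $\sum_Iw_IF_I$ is $o(M_N^2)$, for the following reasons.

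- For intervals farther apart than $L$, the probability that both are gaps factorizes up to $1+o(1)$. The exploration of step (iii) makes their $F$'s asymptotically independent.
- Closer pairs form a fraction $O(L/N)$ of all pairs, and two distinct intervals are both gaps with probability at most $Ce^{-p(\ell+\ell')}$.
- The diagonal terms are negligible because $w_I=N^{-1/2+o(1)}$.

By (13) and $\rho\le4Y$, the variables $e^{p\rho}\mathbf 1_{\Omega,\,Y\le L^{1/4}}$ are uniformly integrable given that $I$ is a gap. By (14), their mean distance from $F_I\mathbf 1_\Omega$ vanishes when $N$, $k$, and $R$ tend to infinity in that order. In the same limit, the conditional mean of $F_I$ tends to $A^2/(1-e^{-p})^2$. For typical networks, therefore,

$$\sum_{I\ \rm good}w_Ie^{p\rho}=(1+o(1))\,e^pA^2\sqrt{\pi\ell_*/p}.$$

Combining this with (21) and (3) gives, uniformly for $|\zeta|\le\ln^2L$,

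$$\sum_{I\ \rm good}\pi_I\Big(\frac{a_N+\zeta}{\theta}\Big)=(1+o(1))\,e^{-\zeta}.\tag{22}$$

**(viii)** It remains to decouple the gaps. On $\Omega$ we have $\sum_z|q_t(x,z)|\le\min(2,\sqrt Ne^{-t/L^4})$. The symmetric matrix $Q_{xz}=\int_0^\infty|q_t(x,z)|\,dt$ therefore has row sums at most $CL^5$.

Drop from (1) all terms with $Q_{xz}\le N^{-1/10}$. Since $|\partial_tq_t(x,z)|\le2L$, we have $\sup_tq_t(x,z)^2\le4LQ_{xz}$. The cumulant generating function of the dropped part, at arguments $\pm L^3$, is thus at most $CL^{12}N^{-1/20}$. Except with probability $CNe^{-L^2}$, no height changes by more than $1/L$. Such a shift of the level does not affect (21) or (22).

Each truncated height uses $N^{1/10+o(1)}$ of the independent noises, and each noise enters at most as many heights. Each core is therefore independent of the collection of all but $N^{1/5+o(1)}$ other cores.

Two cores rarely exceed $u$ together. For sites $x,y$ in different cores and $v=\theta(\mathbf e_x+\mathbf e_y)$, Eq. (10) gives $\frac12v\cdot Gv=L+o(L)$. By (5) and (7), the probability that both cores exceed $u$ is at most $e^{-2\theta u+L+o(L)}=N^{-1+o(1)}$. The product of their individual probabilities obeys the same bound.

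We use the Chen–Stein theorem in the following form [15]. Suppose that each event $E_I$ is independent of the family of events outside a neighborhood of $I$. Then the probability that no event occurs differs from $\exp[-\sum_IP(E_I)]$ by at most

$$\sum_{I,J\ \rm neighbors}P(E_I)P(E_J)+\sum_{I\ne J\ \rm neighbors}P(E_I\cap E_J).$$

By (9), typical networks have at most $N^{1/2+o(1)}$ good gaps. The error is thus at most $N^{1/2+1/5-1+o(1)}$. With (16) and (22), we obtain

$$P(\theta\Delta_{\max}-a_N\le\zeta)=\exp[-(1+o(1))e^{-\zeta}]+O\big(e^{-L^{1/20}}\big)\tag{23}$$

uniformly for $|\zeta|\le\ln^2L$. This proves (4).

By (23), values outside this range have probability smaller than any power of $1/L$. Moreover, $\theta\Delta_{\max}-a_N\ge-a_N$, and (15) bounds its upper tail by $e^{CL-\zeta}$. Hence all moments converge.

For the joint law, apply the same argument to upward and downward exceedances together. The vectors $v=\theta(\pm\mathbf e_x\pm\mathbf e_y)$ satisfy $\frac12v\cdot Gv\le L+o(L)$ for different cores, and also for opposite signs within one core. The Chen–Stein error is unchanged and the two intensities add, so the limit factorizes. This completes the proof of Theorem 1. ∎

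Theorem 2 follows from Theorem 1 when $\lambda>\theta$, so let $\lambda\le\theta$ and fix $0<s<\lambda$. By (9), (10), and (13), the sum of $e^{s^2G_{xx}/2}$ over sites in gaps with $Y\le L/(8p)$ has mean at most $NL^C$ on $\Omega$. The other gaps are negligible, as in step (iv). Equation (15) then gives $\Delta_{\max}\le(1+\epsilon)L/s$ with probability tending to one.

For the reverse bound, consider the jumps larger than $y=(1-\epsilon)L/\lambda$ at times $t\le L^{-2}$ in (1). They form a Poisson process of mean $N^{\epsilon+o(1)}$. Adding one more independent such jump, at a uniform site $z$, therefore changes the law by $o(1)$ in total variation. The added jump raises $\Delta_z$ by at least $y(e^{-1/L}-1/N)$, because the degree of $z$ is at most $L$. The original $\Delta_z$ has mean zero and variance at most $CL$. Thus $\Delta_{\max}\ge(1-2\epsilon)L/\lambda$ with probability tending to one. Letting $s\uparrow\lambda$ and $\epsilon\to0$ completes the proof. ∎

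We illustrate these results with two kinds of noise. For Gaussian noise, $\beta=B=0$, and $W$ consists of two independent Gaussian random walks with step mean $-\theta/2$ and unit step variance. The Sparre Andersen–Spitzer formula [16] gives $H=\exp[-\sum_{j\ge1}j^{-1}\mathrm{erfc}\sqrt{pj}\,]$, and

$$\langle\Delta_{\max}\rangle=\frac1{\sqrt{8p}}\Big[\ln N+\frac12\ln\ln N+\ln\Big(\sqrt{\frac\pi{32}}\,\frac{e^pA^2H}{p^2}\Big)+\gamma\Big]+o(1).\tag{24}$$

In the notation of Ref. [4], the exponent is $\delta=1$, although every height is exactly Gaussian on a fixed network.

The "hard" network of Ref. [4], with one shortcut per site, behaves differently. For unit strength and no doubled bonds, it is contiguous to the random cubic graph [17], so Ref. [7] gives extremes of order $\sqrt{\ln N}$. The two standard SW constructions thus have extremes of different orders.

As a second example, let load arrive at each node in Poisson bursts whose sizes are exponentially distributed with mean $1/\lambda$. In our normalization $\psi(s)=s^2/(1-s/\lambda)$, and there is a critical link density $p_c=\lambda^2/8$. For $p<p_c$, Theorem 1 applies with $\beta=\theta^3/(2\sqrt3\pi\lambda)$. The worst overload then occurs near the middle of a gap of length close to $\ell_*$. For $p\ge p_c$, Theorem 2 gives $\Delta_{\max}\sim\lambda^{-1}\ln N$, and additional shortcuts no longer reduce the leading term.

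In summary, we have proved that the extremes of EW relaxation on the soft SW network follow the FTG law, and we have found their location and scale. Rare shortcut-free stretches fix the coefficient of $\ln N$, the skewness of the noise enters at order $\ln\ln N$, and all higher cumulants affect only the constant. The proof uses the linearity of the dynamics, so it does not cover the nonlinear simulation scheme studied numerically in Ref. [4]. The limit law for that scheme, and the corrections to Theorem 2 at and above $p_c$, are left open.

---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998); M. E. J. Newman and D. J. Watts, Phys. Lett. A **263**, 341 (1999).

[2] B. Kozma, M. B. Hastings, and G. Korniss, Phys. Rev. Lett. **92**, 108701 (2004).

[3] S. Raychaudhuri, M. Cranston, C. Przybyla, and Y. Shapir, Phys. Rev. Lett. **87**, 136101 (2001); S. N. Majumdar and A. Comtet, Phys. Rev. Lett. **92**, 225501 (2004).

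[4] H. Guclu and G. Korniss, *Extreme fluctuations in small-worlds with relaxational dynamics*, arXiv:cond-mat/0311575.

[5] H. Guclu and G. Korniss, Fluct. Noise Lett. **5**, L43 (2005); D. Hunt, F. Molnár, Jr., B. K. Szymanski, and G. Korniss, Phys. Rev. E **92**, 062816 (2015).

[6] A. Chiarini, A. Cipriani, and R. S. Hazra, arXiv:1504.07819; S. Das and R. S. Hazra, arXiv:1808.03500. The first of these also uses the Chen–Stein method.

[7] L. Hartung, A. Klippel, and C. Mönch, *Extremes of the zero-average Gaussian free field on random regular graphs*, arXiv:2511.14026.

[8] R. Monasson, Eur. Phys. J. B **12**, 555 (1999).

[9] C. Cooper, A. Frieze, and E. Lubetzky, *Cover time of a random graph with a degree sequence II: Allowing vertices of degree two*, arXiv:1406.1142.

[10] J. Ding, J. R. Lee, and Y. Peres, arXiv:1004.4371; J. Ding, arXiv:1103.4402; A. Zhai, arXiv:1407.7617.

[11] M. Krivelevich, D. Reichman, and W. Samotij, *Smoothed analysis on connected graphs*, arXiv:1307.4884, Theorems 2 and 4.

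[12] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[13] R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960); C. Stone, Ann. Math. Statist. **36**, 546 (1965); L. Breiman, *Probability* (Addison-Wesley, 1968), Chap. 10.

[14] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999), Theorem 27.4.

[15] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 1.

[16] For a random walk $S_j$ with continuous steps, $\mathrm{Prob}(S_j<0\ \forall j\geq1)=\exp[-\sum_j j^{-1}\mathrm{Prob}(S_j>0)]$; see W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Chap. XII. The constant $H$ is of Pickands type. For Gaussian noise, $H/(4p)$ is the lattice correction to the Brownian-bridge crossing probability given by D. Siegmund, *Sequential Analysis* (Springer, 1985).

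[17] N. C. Wormald, *Models of random regular graphs*, in *Surveys in Combinatorics, 1999* (Cambridge University Press). Contiguity means that the same graph properties hold with probability tending to one in both ensembles.
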